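\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Michael-Simon-Sobolev inequality]{An elementary proof of the Michael-Simon-Sobolev inequality using entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We obtain the Michael-Simon-Sobolev inequality, in the form stated by Brendle and Eichmair, by estimating the entropy of a doubly stochastic kernel in two ways. The proof is self-contained and needs neither elliptic theory nor nonsmooth analysis.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following theorem of Brendle and Eichmair \cite{Brendle-Eichmair}.

\begin{theorem}
\label{main.theorem}
Given integers $n \geq 2$ and $m \geq 1$, write $B$ for the closed unit ball in $\mathbb{R}^{n+m}$. Suppose that $\rho: [0,\infty) \to (0,\infty)$ is continuous and satisfies $\int_B \rho(|\xi|^2) \, d\xi = 1$, and put
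\begin{equation}
\label{def.alpha}
\alpha = \sup_{z \in \mathbb{R}^n} \int_{\{y \in \mathbb{R}^m: \, |z|^2+|y|^2 \leq 1\}} \rho(|z|^2+|y|^2) \, dy.
\end{equation}
Then every compact $n$-dimensional submanifold $\Sigma \subset \mathbb{R}^{n+m}$, with mean curvature vector $H$ and possibly empty boundary $\partial \Sigma$, satisfies
\begin{equation}
\label{michael.simon}
|\partial \Sigma| + \int_\Sigma |H| \geq n \, \alpha^{-\frac{1}{n}} \, |\Sigma|^{\frac{n-1}{n}}.
\end{equation}
\end{theorem}

From \cite{Brendle-Eichmair} we take the idea of coupling the volume measure of $\Sigma$ with the measure $\rho(|\xi|^2) \, d\xi$. In place of the optimal coupling, we use one with a positive density $p(x,\xi)$ that is smooth in $x$, and we estimate its entropy twice. For fixed $x$, Jensen's inequality gives a lower bound. For fixed $\xi$, the logarithmic Sobolev inequality of flat $\mathbb{R}^n$, applied in coordinate charts, gives an upper bound. Both bounds involve the Fisher information of $p$, which is the divergence of a bounded vector field. Comparing them gives (\ref{michael.simon}).

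As observed in \cite{Brendle-Eichmair}, a suitable choice of $\rho$ yields the isoperimetric inequality of Brendle \cite{Brendle}.

\begin{corollary}
\label{explicit.constant}
If $\Sigma$ is as in Theorem \ref{main.theorem} and $m \geq 2$, then
\[|\partial \Sigma| + \int_\Sigma |H| \geq n \, \Big ( \frac{(n+m) \, |B^{n+m}|}{m \, |B^m|} \Big )^{\frac{1}{n}} \, |\Sigma|^{\frac{n-1}{n}},\]
where $|B^d|$ is the volume of the unit ball in $\mathbb{R}^d$.
\end{corollary}

For $m=2$, the constant equals $n \, |B^n|^{\frac{1}{n}}$, and flat round balls give equality.

With a non-sharp constant, the inequality goes back to Allard \cite{Allard} and to Michael and Simon \cite{Michael-Simon}; Castillon \cite{Castillon} later proved it by optimal transport. Brendle's proof \cite{Brendle} extends a method of Cabr\'e \cite{Cabre}. It rests on existence and regularity for the Neumann problem on $\Sigma$, and on the area formula for a map defined on the normal bundle. The proof in \cite{Brendle-Eichmair} rests on Kantorovich duality, Alexandrov's theorem, and a change of variables for a nonsmooth potential. We use none of these results, and we need no contact set or Jacobian estimate. Our one existence statement follows from the Arzel\`a-Ascoli theorem, and the curvature and the boundary of $\Sigma$ enter through a single application of the divergence theorem. Recently, Han and Xu \cite{Han-Xu} combined the two earlier methods to reach the sharp constant for $m=3,4$; that improvement is not recovered here. For extensions to varifolds, see \cite{Gaudet}, \cite{Santilli}, \cite{Tsiamis}.

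The individual ingredients below are classical, and we prove each of them. The kernel $p$ is the solution of Schr\"odinger's problem, also known as entropic optimal transport; its existence goes back to \cite{Fortet}, \cite{Sinkhorn}, \cite{Hobby-Pyke}. It has served as a smooth substitute for optimal transport in the proofs of Caffarelli's contraction theorem in \cite{Fathi-Gozlan-Prodhomme} and \cite{Chewi-Pooladian}. The latter proof, like ours, uses the fact that the Hessian of the potential is a covariance matrix. The logarithmic Sobolev inequality in $\mathbb{R}^n$ is due to Stam \cite{Stam} and Gross \cite{Gross}, and its use at small scales on a manifold is familiar from \cite{Perelman}, Section 3.

\section{Proof of Theorem \ref{main.theorem}}

Both sides of (\ref{michael.simon}) are homogeneous of degree $n-1$ under dilations, so we may assume that $|\Sigma|=1$. The Riemannian measure $\mu$ on $\Sigma$ and the measure $d\nu = \rho(|\xi|^2) \, d\xi$ on $B$ then both have mass $1$. We write $D$ for the Euclidean derivative and $\nabla^\Sigma$ for the gradient along $\Sigma$, both taken in the variable $x$. We use the convention $0 \log 0 = 0$.

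Fix a number $t>0$, which will eventually tend to $0$, and define $k>0$ by
\begin{equation}
\label{def.k}
2tk = \alpha^{\frac{1}{n}}.
\end{equation}
To each continuous function $h$ on $B$ we associate the functions
\[u(x) = \log \int_B e^{k \langle x,\xi \rangle - h(\xi)} \, d\nu(\xi), \qquad p(x,\xi) = e^{k \langle x,\xi \rangle - h(\xi) - u(x)}.\]
They are smooth in $x \in \mathbb{R}^{n+m}$, and
\begin{equation}
\label{first.marginal}
\int_B p(x,\xi) \, d\nu(\xi) = 1 \quad \text{for all } x \in \mathbb{R}^{n+m}.
\end{equation}

\begin{lemma}
\label{second.marginal}
We can choose $h$ so that $\int_\Sigma p(x,\xi) \, d\mu(x) = 1$ for all $\xi \in B$.
\end{lemma}

\textbf{Proof.}
Put $q(\xi) = \int_\Sigma p(x,\xi) \, d\mu(x)$. Adding a constant to $h$ does not change $q$, and changing $h$ by at most $\delta$ changes $\log q$ by at most $2\delta$. Let $\mathcal{L}$ be the set of functions on $B$ with Lipschitz constant at most $k \max_{x \in \Sigma} |x|$. By the Arzel\`a-Ascoli theorem, some $h \in \mathcal{L}$ minimizes the number $M = \max_B q$.

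Suppose that, for this minimizer, $q$ is not constant. We perform one step of Sinkhorn's iteration \cite{Sinkhorn}. The function
\[\tilde{h}(\xi) = h(\xi) + \log q(\xi) = \log \int_\Sigma e^{k \langle x,\xi \rangle - u(x)} \, d\mu(x)\]
belongs to $\mathcal{L}$, since its gradient is an average of the vectors $kx$, $x \in \Sigma$. The associated kernel satisfies
\[\tilde{p} = \frac{p/q}{\int_B (p/q) \, d\nu} < M \, \frac{p}{q},\]
by (\ref{first.marginal}) and because $q<M$ on a set of positive measure. Integration over $\Sigma$ gives $\tilde{q} < M$ at every point of $B$, contradicting minimality. Hence $q$ is constant. As $\int_B q \, d\nu = 1$ by (\ref{first.marginal}), the constant is $1$. \qed \\

We keep this choice of $h$ from now on. For $x \in \Sigma$, we consider the Fisher information
\[I(x) = \int_B |\nabla^\Sigma \log p|^2 \, p \, d\nu.\]

\begin{lemma}
\label{fisher}
We have $\int_\Sigma I \leq k \, \big ( |\partial \Sigma| + \int_\Sigma |H| \big )$.
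\end{lemma}

\textbf{Proof.}
Note that $D \log p = k\xi - Du$. Differentiating (\ref{first.marginal}) once gives $Du = k \int_B \xi \, p \, d\nu$, so $|Du| \leq k$. Differentiating (\ref{first.marginal}) twice in the direction of a vector $e$ gives
\[D^2 u(e,e) = \int_B \langle D \log p,e \rangle^2 \, p \, d\nu.\]
Summing over an orthonormal basis of $T_x \Sigma$, we find that $I = \operatorname{div}_\Sigma (Du)$. If $\omega$ is the outward unit conormal of $\partial \Sigma$, the divergence theorem yields
\[\int_\Sigma I = \int_{\partial \Sigma} \langle Du,\omega \rangle - \int_\Sigma \langle Du,H \rangle.\]
Since $|Du| \leq k$, the lemma follows. \qed \\

The next lemma is the lower bound for the entropy.

\begin{lemma}
\label{entropy.lower.bound}
At each point $x \in \Sigma$, we have
\[\int_B p \log p \, d\nu + \frac{n}{2} \log (4\pi t) \geq -t \, I(x).\]
\end{lemma}

\textbf{Proof.}
Write $\xi = z+y$ with $z \in T_x \Sigma$ and $y \perp T_x \Sigma$. Then $\nabla^\Sigma \log p = kz - \nabla^\Sigma u(x)$ does not depend on $y$. Integrating first in $y$, and using (\ref{def.alpha}) and (\ref{def.k}), we obtain
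\begin{align*}
\int_B e^{-t \, |\nabla^\Sigma \log p|^2} \, d\nu
&\leq \alpha \int_{T_x \Sigma} e^{-t \, |kz - \nabla^\Sigma u(x)|^2} \, dz \\
&= \alpha \, \Big ( \frac{\pi}{tk^2} \Big )^{\frac{n}{2}} = (4\pi t)^{\frac{n}{2}}.
\end{align*}
Jensen's inequality for the probability measure $p \, d\nu$ therefore gives
\[-t \, I(x) - \int_B p \log p \, d\nu = \int_B \log \Big ( \frac{e^{-t \, |\nabla^\Sigma \log p|^2}}{p} \Big ) \, p \, d\nu \leq \frac{n}{2} \log (4\pi t),\]
as claimed. \qed \\

For the upper bound, we need the logarithmic Sobolev inequality in $\mathbb{R}^n$ (see \cite{Stam}, \cite{Gross}). For completeness, we recall its proof by the method of Bakry and \'Emery \cite{Bakry-Emery}.

\begin{lemma}
\label{flat.log.sobolev}
If $f \in C_c^\infty(\mathbb{R}^n)$ and $\int f^2 \leq 1$, then
\[\int f^2 \, \Big ( \log f^2 + n + \frac{n}{2} \log (4\pi t) \Big ) \leq 4t \int |Df|^2.\]
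\end{lemma}

\textbf{Proof.}
Let $P_s$ be convolution with $\gamma_s(x) = (4\pi s)^{-\frac{n}{2}} \, e^{-\frac{|x|^2}{4s}}$. Given $\delta>0$, put $w = \delta + f^2/\gamma_t$ and $w_s = P_{t-s} w$. Since $\partial_s \gamma_s = \Delta \gamma_s$, we have
\[\frac{\partial}{\partial s} P_s(w_s \log w_s) = P_s \Big ( \frac{|Dw_s|^2}{w_s} \Big ) \leq P_t \Big ( \frac{|Dw|^2}{w} \Big ) \leq 4 \, P_t \Big ( \Big | D \frac{f}{\sqrt{\gamma_t}} \Big |^2 \Big )\]
for $0<s<t$. The middle step is the Cauchy-Schwarz inequality applied to $Dw_s = P_{t-s}(Dw)$. We evaluate at the origin, integrate in $s$, and let $\delta \to 0$. With $a = \int f^2$, the result is
\begin{align*}
\int f^2 \log \frac{f^2}{\gamma_t} - a \log a
&\leq 4t \int \Big | Df + \frac{x}{4t} \, f \Big |^2 \\
&= \int \Big ( 4t \, |Df|^2 - n f^2 + \frac{|x|^2}{4t} \, f^2 \Big ),
\end{align*}
where we have integrated by parts. It remains to note that $a \log a \leq 0$ and $-\log \gamma_t = \frac{n}{2} \log (4\pi t) + \frac{|x|^2}{4t}$. \qed \\

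\begin{lemma}
\label{entropy.upper.bound}
For each $\varepsilon>0$, there is an open set $U \subset \Sigma \setminus \partial \Sigma$ of full measure, independent of $t$, such that
\begin{equation}
\label{local.log.sobolev}
\int_\Sigma f^2 \, \Big ( \log f^2 + n + \frac{n}{2} \log (4\pi t) \Big ) \leq 4 \, (1+\varepsilon) \, t \int_\Sigma |\nabla^\Sigma f|^2
\end{equation}
for all $f \in C_c^\infty(U)$ with $\int_\Sigma f^2 \leq 1$.
\end{lemma}

\textbf{Proof.}
Around any interior point, choose coordinates in which the metric satisfies $g_{ij}(0) = \delta_{ij}$, and replace $x_1$ by $\int_0^{x_1} \sqrt{\det g}(s,x_2,\dots,x_n) \, ds$. In the new coordinates, $\mu$ is Lebesgue measure, and still $g_{ij}(0) = \delta_{ij}$. By Lemma \ref{flat.log.sobolev}, the inequality (\ref{local.log.sobolev}) holds for functions supported in a coordinate ball so small that $\delta^{ij} \leq (1+\varepsilon) \, g^{ij}$ there, in the sense of quadratic forms.

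Cover $\Sigma \setminus \partial \Sigma$ by countably many such balls $V_1,V_2,\dots$, each relatively compact in its chart. Let $U$ be the union of the disjoint open sets $U_i = V_i \setminus \bigcup_{j<i} \overline{V}_j$. The spheres $\partial V_j$ are null sets, so $U$ has full measure. Finally, (\ref{local.log.sobolev}) is the sum of the corresponding inequalities for the restrictions $f|_{U_i} \in C_c^\infty(U_i)$, of which only finitely many are nonzero. \qed \\

It remains to compare the two bounds. Fix $\varepsilon>0$, let $U$ be as in Lemma \ref{entropy.upper.bound}, and fix $\eta \in C_c^\infty(U)$ with $0 \leq \eta \leq 1$. For each $\xi \in B$, the function $f = \eta \, \sqrt{p(\cdot,\xi)}$ satisfies $\int_\Sigma f^2 \leq 1$ by Lemma \ref{second.marginal}, so (\ref{local.log.sobolev}) applies to it. At each point of $\Sigma$, (\ref{first.marginal}) and Lemma \ref{entropy.lower.bound} give
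\[\int_B f^2 \, \Big ( \log f^2 + n + \frac{n}{2} \log (4\pi t) \Big ) \, d\nu \geq \eta^2 \, (\log \eta^2 + n - t \, I).\]
Moreover, $\int_B \nabla^\Sigma p \, d\nu = 0$ by (\ref{first.marginal}), and so
\[4 \int_B |\nabla^\Sigma f|^2 \, d\nu = \int_B |\eta \, \nabla^\Sigma \log p + 2 \, \nabla^\Sigma \eta|^2 \, p \, d\nu = \eta^2 \, I + 4 \, |\nabla^\Sigma \eta|^2.\]
We now integrate (\ref{local.log.sobolev}) with respect to $\nu$, and then use Lemma \ref{fisher} and (\ref{def.k}):
\begin{align*}
&\int_\Sigma \eta^2 \, (\log \eta^2 + n) \\
&\leq (2+\varepsilon) \, t \int_\Sigma \eta^2 \, I + 4 \, (1+\varepsilon) \, t \int_\Sigma |\nabla^\Sigma \eta|^2 \\
&\leq \Big ( 1+\frac{\varepsilon}{2} \Big ) \, \alpha^{\frac{1}{n}} \, \Big ( |\partial \Sigma| + \int_\Sigma |H| \Big ) + 4 \, (1+\varepsilon) \, t \int_\Sigma |\nabla^\Sigma \eta|^2.
\end{align*}
The kernel $p$ has disappeared from the resulting inequality, which holds for every $t>0$. Letting $t \to 0$ removes the last term. Next, we let $\eta \to 1$ pointwise on $U$; the left hand side tends to $n$ by bounded convergence. Since $\varepsilon>0$ is arbitrary, we arrive at
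\[n \leq \alpha^{\frac{1}{n}} \, \Big ( |\partial \Sigma| + \int_\Sigma |H| \Big ).\]
This is (\ref{michael.simon}) for $|\Sigma|=1$, and Theorem \ref{main.theorem} is proved.

\section{Proof of Corollary \ref{explicit.constant}}

Following \cite{Brendle-Eichmair}, we let the measure $\nu$ concentrate near the unit sphere. For $m \geq 2$ and $|z| \leq 1$, polar coordinates show that the integral in (\ref{def.alpha}) equals
\[\frac{m \, |B^m|}{2} \int_{|z|^2}^1 \rho(s) \, (s-|z|^2)^{\frac{m-2}{2}} \, ds \leq \frac{m \, |B^m|}{2} \int_0^1 \rho(s) \, ds.\]
The normalization of $\rho$ reads $\frac{(n+m) \, |B^{n+m}|}{2} \int_0^1 \rho(s) \, s^{\frac{n+m-2}{2}} \, ds = 1$. If we take $\rho(s)$ to be the appropriate multiple of $e^{js}$, it follows that
\[\alpha \leq \frac{m \, |B^m|}{(n+m) \, |B^{n+m}|} \cdot \frac{\int_0^1 e^{js} \, ds}{\int_0^1 e^{js} \, s^{\frac{n+m-2}{2}} \, ds}.\]
The last quotient tends to $1$ as $j \to \infty$, so Theorem \ref{main.theorem} gives Corollary \ref{explicit.constant} in the limit.

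\end{document}
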